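\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Non-Abelian flux and magnetized vacua on orbifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
On an orbifold the magnetic flux in the bulk is tied to the Wilson lines around the fixed points. For a $U(1)$ field on $T^2/\Z_2$ this is a single relation between signs. We solve the corresponding problem for $U(n)$ and $SU(n)$ on all orbifolds $T^2/\Z_N$, $N=2,3,4,6$, for arbitrary rank, total flux and fixed-point Wilson lines. A flux proportional to the unit matrix is possible if and only if one explicit inequality holds, which involves the greatest common divisor of rank and flux. Otherwise there is exactly one solution without tachyons. It is the absolute minimum of the energy, and we give a formula for it. For $SU(n)$ the flux eigenvalues that occur in vacua form a finite set: in units of the torus flux quantum they are $0$ and the fractions $\pm m/r$ with $m+r\leq N$. We also prove that, for every simple and simply connected gauge group, a magnetized vacuum is unique and has no Wilson line moduli.
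\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Orbifolds \cite{DHVW} and magnetic flux \cite{Bachas} are two of the simplest sources of chiral fermions in theories with extra dimensions. Together they yield models in which the number of families and the Yukawa couplings follow from explicit wave functions \cite{CIM,AKO,Abe}. The starting point of any such model is the set of fluxes that the orbifold can support.

For a $U(1)$ field on $T^2/\Z_2$ this set was clarified by Buchmuller, Dierigl and Tatsuta \cite{BDT}. The number $M$ of flux quanta on the covering torus and the Wilson lines $W_i=\pm1$ around the fixed points satisfy
\begin{equation}\label{abelian}
e^{i\pi M}=W_1W_2W_3W_4\,,
\end{equation}
and a negative Wilson line can be viewed as localized flux. The Abelian theory has since been developed for all $T^2/\Z_N$, including the counting of zero-modes \cite{STT} and the massless and massive modes on blow-ups \cite{blowup}.

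For a non-Abelian group the determinant of Eq.~\eqref{abelian} still holds, but it does not tell us how the flux is distributed over the gauge group. The eigenvalues can be fractional, because 't~Hooft twists \cite{tHooft} survive the orbifold projection \cite{vG}, and most distributions are unstable \cite{NO}. The most complete analysis so far is the recent one by Kojima and Ushijima \cite{KU}, for $N=2,3$ and simply connected groups. They express the vacuum energy as a minimum over products of conjugacy classes and show that the vacuum flux is unique up to conjugation. For $SU(n)$ on $T^2/\Z_2$ they carry out the minimization, prove that magnetized vacua are unique, and show that tachyon-free Cartan backgrounds are absolute minima. On $T^2/\Z_3$ they treat all $SU(3)$ bundles and find an $SU(4)$ vacuum with half-integer flux and reduced rank.

Our goal is the general solution. For all $N=2,3,4,6$ we obtain the following results.
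\begin{enumerate}
\item The necessary and sufficient condition for uniform $U(n)$ flux, Eq.~\eqref{quant}.
\item The vacuum for every $n$, $M$ and $W_i$, Eq.~\eqref{vacuum}. No minimization over the group remains, and every tachyon-free solution is an absolute minimum.
\item The exact set of flux eigenvalues in $SU(n)$ vacua, Eq.~\eqref{list}. It is finite although $n$ is arbitrary.
\item The uniqueness of magnetized vacua for all simple, simply connected groups, including $Spin(10)$, $E_6$ and $E_8$.
\end{enumerate}

We make use of several ideas from the mathematical literature. The relation of Yang--Mills minima to generic holomorphic bundles, which also explains why tachyon-free solutions should be absolute minima, is due to Atiyah and Bott \cite{AB} (for orbifolds see \cite{FS}). The irreducible solutions correspond to the stable bundles classified in \cite{Atiyah,GL,LM}. In Sections~\ref{sec:blocks} and \ref{sec:dual} we rederive this known classification in the form that we need, and result~1 is then a short step. For arbitrary marked spheres, flatness can be decided by quantum Schubert calculus \cite{AW}, and generic holomorphic bundles can be analyzed by a general recursive algorithm \cite{CB}. The explicit results 2--4 rely on the flat geometry of $T^2/\Z_N$.

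Section~\ref{sec:gauge} introduces the topological data, the index and the stability condition. In Section~\ref{sec:quant} we generate the irreducible solutions from quanta of localized flux and derive the quantization condition. The vacua are determined in Section~\ref{sec:vacua}, and Section~\ref{sec:summary} contains a summary. The appendix shows that the minimum of the energy is attained.

\section{Non-Abelian gauge fields on orbifolds}\label{sec:gauge}

We first describe the quantities that cannot change under deformations of the gauge field. The index theorem defines a bilinear form on them, which will control both flux quantization and stability.

\subsection{Fixed points and Wilson lines}

We use a Cartesian coordinate $z=y_1+iy_2$ and units in which the torus has area $2\pi$. The orbifold rotation is $z\to\omega z$ with $\omega=e^{2\pi i/N}$. The fixed points $\zeta_1,\ldots,\zeta_\nu$ have orders
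\begin{equation}\label{orders}
(p_i)=(2,2,2,2),\ (3,3,3),\ (4,4,2),\ (6,3,2)\,,\qquad \sum_i\Big(1-\frac1{p_i}\Big)=2\,,
\end{equation}
for $N=2,3,4,6$, respectively. The space group is generated by rotations $\gamma_i$ by $2\pi/p_i$ around the $\zeta_i$, with defining relations $\gamma_i^{p_i}=1$ and $\gamma_1\cdots\gamma_\nu=1$.

A $U(n)$ background $E$ consists of a smooth gauge field on the plane, $D=d-iA$, and boundary conditions
\begin{equation}
\phi(\gamma z)=U_\gamma(z)\phi(z)\,,\qquad U_{\gamma\gamma'}(z)=U_\gamma(\gamma'z)U_{\gamma'}(z)\,,
\end{equation}
under which $D$ is covariant. Gauge transformations act on both $A$ and $U_\gamma$. The Wilson line around $\zeta_i$ is $W_i=U_{\gamma_i}(\zeta_i)$, and it satisfies $W_i^{p_i}=1$. We denote the multiplicity of its eigenvalue $e^{2\pi ia/p_i}$ by $n_{i,a}$, with $a$ taken modulo $p_i$. With $B=F_{12}$, the total flux and the energy are
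\begin{equation}
M=\frac1{2\pi}\int_{T^2}\tr B\in\Z\,,\qquad \mathcal E=\frac1{2\pi}\int_{T^2}\tr B^2\,.
\end{equation}

The backgrounds with given
\begin{equation}
\alpha=(n,M,n_{i,a})
\end{equation}
form a \emph{sector}, and a \emph{vacuum} is an absolute minimum of $\mathcal E$ in its sector. The vector $\alpha$ is additive under direct sums, and we often use the same symbol for a background and its vector. We call the flux \emph{uniform} if $B=\mu\mathbf 1$ with constant $\mu=M/n$. By the Cauchy--Schwarz inequality $\mathcal E\geq M^2/n$, with equality precisely for uniform flux.

\subsection{Zero-modes and index}

Let $h^0(E)$ be the number of independent fields with $D_{\bar z}\phi=0$, and $h^1(E)$ the number of independent one-forms $\beta\,d\bar z$ with $D_z\beta=0$, both subject to the boundary conditions. These are the zero-modes of the two 4d chiralities of a 6d Weyl fermion. The orbifold Riemann--Roch theorem \cite{Kawasaki,FS} states that
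\begin{equation}\label{index}
h^0(E)-h^1(E)=\frac MN+n-\sum_i\sum_{a=0}^{p_i-1}\frac a{p_i}\,n_{i,a}\,.
\end{equation}
For $n=1$ this is the counting formula of \cite{STT}. Since the index is an integer,
\begin{equation}\label{det}
e^{2\pi iM/N}=\prod_i\det W_i\,,
\end{equation}
which contains Eq.~\eqref{abelian}. The integer vectors $\alpha$, with entries of either sign, that satisfy $\sum_an_{i,a}=n$ and for which \eqref{index} is an integer form a lattice $\mathcal L$. Its rank is $2+\sum_i(p_i-1)=6,8,9,10$.

Applying Eq.~\eqref{index} to the bifundamental $E^*\otimes E'$ gives an integer bilinear form on $\mathcal L$,
\begin{equation}\label{form}
\pr{\alpha}{\alpha'}=\frac{nM'-Mn'}N+nn'-\sum_{i,a,b}\Big\{\frac{b-a}{p_i}\Big\}\,n_{i,a}n'_{i,b}\,,
\end{equation}
where $\{x\}\in[0,1)$ is the fractional part. Let $K$ be the operation that multiplies each $U_{\gamma_i}$ by $e^{-2\pi i/p_i}$. It replaces $n_{i,a}$ by $n_{i,a+1}$ and preserves \eqref{form}. Using Eq.~\eqref{orders}, together with $\{c/p\}+\{(-c-1)/p\}=1-1/p$ and $\{c/p\}+\{-c/p\}=1-\delta_{c,0}$, one finds
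\begin{align}
\pr{\alpha}{\alpha'}&=-\pr{\alpha'}{K\alpha}\,,\label{serre}\\
\pr{\alpha}{\alpha}&=\frac12\sum_{i,a}\Big(n_{i,a}-\frac n{p_i}\Big)^2\,.\label{quad}
\end{align}
The vectors $\delta_{r,m}=(Nr,Nm,Nr/p_i)$, in which all eigenvalues occur equally often, are invariant under $K$ and satisfy
\begin{equation}\label{delta}
\pr{\delta_{r,m}}{\alpha}=-\pr{\alpha}{\delta_{r,m}}=rM-mn\,.
\end{equation}

\subsection{Classical solutions and tachyons}\label{sec:sol}

The field equation says that $B$ is covariantly constant. In radial gauge $B$ is then constant and $A=\frac12B(y_1dy_2-y_2dy_1)$. A space group element changes $A$ by $B\,d\Lambda_\gamma$, with a real function $\Lambda_\gamma$. Hence $U_\gamma=e^{i\Lambda_\gamma B}u_\gamma$, where $u_\gamma$ is constant and commutes with $B$. If we normalize $\Lambda_{\gamma_i}(\zeta_i)=0$, then $u_{\gamma_i}=W_i$. In the relation $\gamma_1\cdots\gamma_\nu=1$ the Abelian phases add up to the flux through the orbifold, whose area is $2\pi/N$. This gives the standard description of solutions \cite{AB,FS,KU}: up to gauge transformations they are the tuples $(B,W_i)$, up to simultaneous conjugation, with
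\begin{equation}\label{holonomy}
W_1\cdots W_\nu=e^{2\pi iB/N}\,,\qquad [W_i,B]=0\,,\qquad W_i^{p_i}=1\,.
\end{equation}

Every $U(n)$ solution is a direct sum of irreducible ones, which we call \emph{blocks}. By Schur's lemma a block $S$ has uniform flux, with density $\mu_S=M_S/n_S$. The unbroken group is $\prod_SU(x_S)$, where $x_S$ is the multiplicity of $S$.

From $[D_z,D_{\bar z}]=B/2$ one has $-4D_zD_{\bar z}=-D^2-B$ and $-4D_{\bar z}D_z=-D^2+B$. For negative uniform flux $h^0$ therefore vanishes, and for zero flux all zero-modes are covariantly constant. In the latter case $h^0(S^*\otimes S')$ counts intertwiners $S\to S'$, and $h^1(S^*\otimes S')$ counts intertwiners $KS\to S'$. Thus
\begin{align}
\pr S{S'}&=-h^1(S^*\otimes S')\leq0\,, &&\mu_S>\mu_{S'}\,,\label{different}\\
\pr S{S'}&=\delta_{S',S}-\delta_{S',KS}\,, &&\mu_S=\mu_{S'}\,.\label{equal}
\end{align}

Consider now a perturbation $D_{\bar z}\to D_{\bar z}+\epsilon\beta$, $D_z\to D_z-\epsilon\beta^\dagger$ with $D_z\beta=0$. The magnetic field changes by $2\epsilon^2[\beta,\beta^\dagger]$, and the energy by
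\begin{equation}\label{NO}
\Delta\mathcal E=\frac{2\epsilon^2}{\pi}\int_{T^2}\tr\big([B,\beta]\beta^\dagger\big)+O(\epsilon^4)\,.
\end{equation}
This is negative if $\beta$ maps a block $S$ to a block $S'$ of smaller density. Such modes are the Nielsen--Olesen tachyons \cite{NO}, and Eq.~\eqref{different} counts them. A solution is \emph{tachyon-free} if its blocks satisfy
\begin{equation}\label{free}
\pr S{S'}=0\quad\text{whenever}\quad\mu_S>\mu_{S'}\,.
\end{equation}
Every sector has a vacuum (see Appendix~\ref{app}), and every vacuum is a tachyon-free solution.

\section{Flux quantization}\label{sec:quant}

In this section we fix a density $\mu=m/r$, with coprime integers $m$ and $r>0$. We list the blocks of this density, compute their Wilson lines, and decide which sectors can be built from them.

\subsection{Irreducible solutions}\label{sec:blocks}

For $B=\mu\mathbf1$ the matrices $u_\gamma$ form a projective representation of the space group, in which the two basic translations $u_1,u_2$ commute up to a primitive $r$-th root of unity. The irreducible representations of the translations are clock and shift matrices of dimension $r$, labelled by the phases $(u_1^r,u_2^r)$. They form a torus $\hat T$, on which constant Wilson lines act by shifts. The orbifold rotation therefore acts on $\hat T$ as an affine map whose linear part is a rotation of order $N$. Such a map has a fixed point, so $\hat T/\Z_N$ is again an orbifold with the orders \eqref{orders}.

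By Clifford's theory of normal subgroups \cite{Clifford}, an irreducible representation of the whole group is specified by a $\Z_N$ orbit in $\hat T$ and an irreducible projective representation of its stabilizer $\Z_p$. Since $\Z_p$ is cyclic, there are $p$ of the latter, all one-dimensional, and $K$ permutes them cyclically. There are thus two kinds of blocks.
\begin{itemize}
\item A free orbit gives one \emph{generic} block, with $(n_S,M_S)=N(r,m)$. It is invariant under $K$, so its vector is $\delta_{r,m}$.
\item Each of the $\nu$ special orbits gives $p=p_i$ \emph{rigid} blocks $S,KS,\ldots,K^{p-1}S$, with $(n_S,M_S)=(N/p)(r,m)$. They are said to form a \emph{tube} of length $p_S=p$. Their sum is invariant under $K$ and equals $\delta_{r,m}$.
\end{itemize}
By Eq.~\eqref{equal}, rigid blocks have $\pr SS=1$, and different rigid blocks have different vectors.

\subsection{Localized flux and duality}\label{sec:dual}

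The singular vector field of \cite{BDT} adds a quantum of bulk flux together with a compensating localized flux. Inserted at $\zeta_i$ and its images on the torus, for one eigenvalue of $W_i$, it changes $\alpha$ by the vector
\begin{equation}
s_{i,a}:\qquad n=0\,,\quad M=N/p_i\,,\quad n_{i,a+1}=1\,,\quad n_{i,a}=-1\,,
\end{equation}
with all other entries zero. One has $Ks_{i,a}=s_{i,a-1}$ and $\sum_as_{i,a}=\delta_{0,1}$, and Eq.~\eqref{form} gives
\begin{equation}\label{local}
\pr{s_{i,a}}{\alpha}=-n_{i,a}\,.
\end{equation}
Any $\alpha\in\mathcal L$ with $n=0$ has a unique expansion with integer coefficients
\begin{equation}\label{expand0}
\alpha=\sum_{i,a}x_{i,a}s_{i,a}+x_0\,\delta_{0,1}\,,\qquad\min_ax_{i,a}=0\quad\text{for each }i\,.
\end{equation}
Indeed, $n_{i,a}=x_{i,a-1}-x_{i,a}$ fixes the $x_{i,a}$, and the remaining flux is a multiple of $N$ by Eq.~\eqref{det}.

The $s_{i,a}$ behave like rigid blocks of infinite density. To reach finite densities we use two maps of $\mathcal L$, the lattice version of the tubular mutations of Lenzing and Meltzer \cite{LM}. Let $e_0$ be the trivial $U(1)$ background and $e_k=K^ke_0$, and define
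\begin{equation}
R_1:\ M\to M+n\,,\ \ n_{1,a}\to n_{1,a-1}\,;\qquad
R_2\,\alpha=\alpha-\sum_{k=0}^{N-1}\pr{e_k}{\alpha}\,e_k\,.
\end{equation}
Both commute with $K$, and $R_1$ is evidently invertible and preserves \eqref{form}. For $R_2$ we set $c_k=\pr{e_k}\alpha$, so that $\pr\alpha{e_k}=-c_{k-1}$ by Eq.~\eqref{serre}. With Eq.~\eqref{equal} one obtains
\begin{equation}
\pr{R_2\alpha}{R_2\alpha'}-\pr\alpha{\alpha'}=\sum_k\big(-c_kc'_k+c_{k-1}c'_k+c_k(c'_k-c'_{k+1})\big)=0\,.
\end{equation}
Likewise $\pr{R_2\alpha}{e_k}=-c_k$, so $R_2$ has the inverse $\alpha\mapsto\alpha-\sum_k\pr\alpha{e_k}e_k$.

Since $\sum_ke_k=\delta_{1,0}$, the two maps send $(n,M)$ to $(n,M+n)$ and $(n-M,M)$. These transformations generate $SL(2,\Z)$. Euclid's algorithm therefore gives a product $g$ of the $R_{1,2}^{\pm1}$ that sends $(0,1)$ to $(r,m)$.

Suppose that a vector $S\in\mathcal L$ has the properties
\begin{equation}\label{root}
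\pr SS=1\,,\qquad(n_S,M_S)=\frac Np\,(r,m)\,,\qquad p=\text{length of the $K$-orbit of }S\,.
\end{equation}
Then $\sigma=g^{-1}S$ has $n=0$, $M=N/p$ and $\pr\sigma\sigma=1$. By Eq.~\eqref{quad} it has only two non-zero multiplicities, $n_{i,b}=1$ and $n_{i,a}=-1$, at the same fixed point. Its orbit has length $p_i$, so $p_i=p$, and Eq.~\eqref{det} gives $b=a+1$. Hence $\sigma=s_{i,a}$. The $\sum_ip_i$ rigid blocks all satisfy \eqref{root}, and there are equally many $s_{i,a}$. It follows that the rigid blocks of density $m/r$ are exactly the solutions of \eqref{root}, and that they are given by
\begin{equation}\label{images}
S=g\,s_{i,a}\,.
\end{equation}
For example, $N=2$ and $g=R_2^{-1}$ give $gs_{i,0}=e_0+s_{i,0}$. These are the four $M=1$ backgrounds of \cite{BDT} with flux localized at one fixed point.

\subsection{The quantization condition}

Let $\alpha$ be a sector with $M/n=m/r$. Applying $g$ to the expansion \eqref{expand0} of $g^{-1}\alpha$ gives a unique integer expansion in the rigid blocks of this density,
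\begin{equation}\label{expand}
\alpha=\sum_Sx_SS+x_0\,\delta_{r,m}\,,
\end{equation}
where the smallest $x_S$ in each tube is zero. From Eqs.~\eqref{delta} and \eqref{equal} one has $\pr S\alpha=x_S-x_{KS}$. The coefficients are therefore $x_S=P_S(\alpha)$, where
\begin{equation}\label{P}
P_S(\alpha)=\max_{0\leq l<p_S}\ \sum_{j=0}^{l-1}\pr{K^jS}{\alpha}
\end{equation}
and the empty sum is zero.

If $x_0\geq0$, Eq.~\eqref{expand} describes a solution with uniform flux. Conversely, in any such solution we can replace each generic block and each complete tube by $\delta_{r,m}$, which leads to \eqref{expand} with $x_0\geq0$. The value of $x_0$ follows by comparing ranks, and we arrive at our first result. \emph{A sector admits uniform flux if and only if}
\begin{equation}\label{quant}
\sum_{S\ \mathrm{rigid},\ \mu_S=M/n}\frac N{p_S}\,P_S(\alpha)\ \leq\ \gcd(n,M)\,.
\end{equation}
\emph{The two sides differ by $Nx_0$, and the vacua are then labelled by $x_0$ unordered points on $\hat T/\Z_N$.} The sum has $8$, $9$, $10$ or $11$ terms, whatever the value of $n$.

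For $N=2$ the condition can be written in terms of the traces $t_i=\tr W_i$. Eq.~\eqref{form} becomes
\begin{equation}\label{formZ2}
\pr\alpha{\alpha'}=\tfrac12(nM'-Mn')+\tfrac14\,t\cdot t'\,.
\end{equation}
Rigid blocks have $t\cdot t=4$ and $t_i\equiv r$ mod $2$. For even $r$ their trace vectors are the permutations of $(\pm2,0,0,0)$. For odd $r$ they are the vectors $(\pm1,\pm1,\pm1,\pm1)$ whose entries have product $(-1)^m$. Each tube contributes $|\pr S\alpha|$ to the sum. With $k=\gcd(n,M)$, Eq.~\eqref{quant} reads
\begin{equation}\label{quantZ2}
\begin{array}{ll}
r\text{ even}:&\ \sum_i|t_i|\leq2k\,,\\[4pt]
r\text{ odd}:&\ |t_i|\leq k\,,\quad\text{and}\quad\varepsilon\cdot t\leq2k\ \text{ for all }\varepsilon_i=\pm1\text{ with }\prod_i\varepsilon_i=-(-1)^m\,.
\end{array}
\end{equation}
For $n=1$ this follows from Eq.~\eqref{abelian}, in agreement with \cite{BDT}. For larger $n$ it is much stronger. If $n$ and $M$ are coprime, only eight choices of the $t_i$ allow uniform flux, out of roughly $(n+1)^4/2$ that satisfy Eq.~\eqref{det}.

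\section{Magnetized vacua}\label{sec:vacua}

When the inequality \eqref{quant} fails, the vacuum contains blocks of different densities. We now determine these blocks and the densities they can have, and then turn to other gauge groups.

\subsection{Vacua of $U(n)$ theories}

Let $E$ be a tachyon-free solution in the sector $\alpha$, with at least two different densities. Suppose that it contains a generic block, or all members of a tube, of density $m/r$. Choose a block $S'$ in $E$ of another density. Eq.~\eqref{free} then requires $\pr{\delta_{r,m}}{S'}=0$ or $\pr{S'}{\delta_{r,m}}=0$, and both contradict Eq.~\eqref{delta}. Hence all blocks of $E$ are rigid, and from every tube at least one member is absent.

Let $x_S\geq0$ be the multiplicities in $E$. For any rigid block $S$, present or not, consider the part of $E$ with density at most $\mu_S$,
\begin{equation}
\alpha'=\alpha-\sum_{\mu_{S'}>\mu_S}x_{S'}S'\,.
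\end{equation}
Eqs.~\eqref{different} and \eqref{equal} give
\begin{equation}\label{step}
\pr S{\alpha'}=x_S-x_{KS}+\sum_{\mu_{S'}<\mu_S}x_{S'}\pr S{S'}\ \leq\ x_S-x_{KS}\,.
\end{equation}
If $x_S>0$, this is an equality by Eq.~\eqref{free}. We now add these relations for $S,KS,\ldots,K^{l-1}S$. For every $l$ the sum is at most $x_S-x_{K^lS}\leq x_S$. If $l$ is the smallest number with $x_{K^lS}=0$, then $l<p_S$, all terms are equalities, and the sum equals $x_S$. Therefore
\begin{equation}\label{vacuum}
x_S=P_S\Big(\alpha-\sum_{\mu_{S'}>\mu_S}x_{S'}S'\Big)\,,\qquad\mathcal E=\sum_Sx_S\frac{M_S^2}{n_S}\,,
\end{equation}
with the same function $P_S$ as in Eq.~\eqref{P}.

This system is triangular: it gives the multiplicities at each density in terms of those at higher densities. Two non-uniform tachyon-free solutions in one sector must thus coincide, since there can be no highest density at which they differ. Moreover, the sector of $E$ cannot admit uniform flux. If it did, Eq.~\eqref{different} would imply $P_S(\alpha)=0$ for all $\mu_S>M/n$, whereas Eq.~\eqref{vacuum} gives $P_S(\alpha)>0$ for the blocks of highest density in $E$.

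Since a vacuum exists and is tachyon-free, we have proved the second result. \emph{If a $U(n)$ sector satisfies \eqref{quant}, its tachyon-free solutions are those with uniform flux. Otherwise it has exactly one tachyon-free solution up to gauge transformations, given by Eq.~\eqref{vacuum}. In both cases every tachyon-free solution is a vacuum.}

As an example, take $U(5)$ on $T^2/\Z_2$ with $M=2$ and $t=(3,1,1,-1)$. This sector obeys Eq.~\eqref{det} and violates Eq.~\eqref{quantZ2}. It is the sum of the blocks $S$ with $(n,M)=(2,1)$, $t=(2,0,0,0)$ and $S'$ with $(n,M)=(3,1)$, $t=(1,1,1,-1)$. Eq.~\eqref{formZ2} gives $\pr S{S'}=0$, so the vacuum has $B=\diag(\frac12,\frac12,\frac13,\frac13,\frac13)$.

The unbroken group of a non-uniform vacuum is strongly restricted. Order its distinct blocks by decreasing density, and within each incomplete tube let $KS$ precede $S$. The matrix $\pr S{S'}$ is then triangular with unit diagonal, so the blocks are linearly independent in $\mathcal L$. Hence $\prod_SU(x_S)$ has at most $6$, $8$, $9$ or $10$ factors, however large $n$ is.

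\subsection{Allowed flux densities}

Let $S$ and $S'$ be blocks of a vacuum with $\mu_S>\mu_{S'}$. Write $S=gs_{i,a}$, $p=p_i$ and $\sigma=g^{-1}S'$, and let $\rho$ be the rank of $\sigma$ and $\rho_b$ its multiplicities at $\zeta_i$. Since $g$ acts on $(n,M)$ with unit determinant,
\begin{equation}\label{rho}
0<M_Sn_{S'}-n_SM_{S'}=\frac Np\,\rho\,.
\end{equation}
Eqs.~\eqref{free} and \eqref{local} imply $\rho_a=0$, and Eq.~\eqref{quad} implies
\begin{equation}
Q\equiv\sum_b\rho_b^2-\frac{\rho^2}p\leq2\,.
\end{equation}
As only $p-1$ of the $\rho_b$ can be non-zero, $Q\geq\rho^2/(p(p-1))$, and so $\rho<2p$. Furthermore, $(\rho_b-1)(\rho_b-2)$ is non-negative for all $b$ and equals $2$ for $b=a$. This gives $\sum_b\rho_b^2\geq3\rho-2p+2$. For $\rho=p+d$ with $0<d<p$ one would obtain $Q\geq2+d-d^2/p>2$. Hence $\rho\leq p$, that is
\begin{equation}\label{bound}
M_Sn_{S'}-n_SM_{S'}\leq N\,.
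\end{equation}
Bounds of this kind, and the linear independence used above, are familiar from the theory of tilting bundles \cite{Meltzer}. Eq.~\eqref{bound} shows that Eq.~\eqref{vacuum} has to be evaluated only for the finitely many densities $m/r$ with $r\leq n$ and $|m/r-M/n|\leq N$.

We now specialize to $SU(n)$, where $M=0$ and $\det W_i=1$. By Eq.~\eqref{holonomy}, the $U(n)$ solutions in such a sector are $SU(n)$ solutions, so all previous results apply. A magnetized vacuum contains blocks with $M_S>0$ as well as blocks with $M_{S'}<0$. For any such pair Eq.~\eqref{bound} reads $M_Sn_{S'}+n_S|M_{S'}|\leq N$. Every block with non-zero flux therefore satisfies $n_S+|M_S|\leq N$.

Conversely, let $m,r>0$ be coprime with $m+r\leq N$, and let $g$ send $(0,1)$ to $(r,m)$. Take a rank-one block $S'$ with $M_{S'}=-1$. By Eq.~\eqref{root}, $\sigma=g^{-1}S'$ is a rigid block of rank $m+r$ in a tube of length $N$. We claim that one of its multiplicities $n_{i,a}$ vanishes at a fixed point of order $N$. If not, then $m+r=N$ and all multiplicities at these points equal one. The numbers $n_{i,a}-N/p_i$ are now integers, and by Eq.~\eqref{quad} they are non-zero at a single fixed point. This point has $p_i<N$, and $K^{p_i}\sigma=\sigma$ contradicts the length of the tube. The claim follows.

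By Eq.~\eqref{local}, the block $S=gs_{i,a}$ has $(n_S,M_S)=(r,m)$ and $\pr S{S'}=0$. The solution $N(S+mS')$ is then tachyon-free, with $M=0$ and $\det W_i=1$, so it is a vacuum of a special unitary group. Complex conjugation reverses the sign of the flux. This proves the third result. \emph{The eigenvalues of $B$ that occur in $SU(n)$ vacua on $T^2/\Z_N$, for all $n$ together, are exactly}
\begin{equation}\label{list}
0\quad\text{and}\quad\pm\frac mr\,,\qquad m,r\geq1\,,\quad m+r\leq N\,.
\end{equation}
They are shown in Table~\ref{tab:flux}. For $SU(n)$, Eq.~\eqref{vacuum} is thus a fixed piecewise linear expression in the multiplicities $n_{i,a}$, with $3$, $7$, $11$ or $23$ steps. For $N=2$ the first step already gives the energy, $\mathcal E=\frac12\sum_\varepsilon\max(0,\varepsilon\cdot t-2n)$, summed over signs with $\prod_i\varepsilon_i=-1$. This is the case solved in \cite{KU}.

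\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|l|}\hline
N&\text{positive eigenvalues of }B\\\hline\hline
2&1\\
3&\frac12,\ 1,\ 2\\
4&\frac13,\ \frac12,\ 1,\ 2,\ 3\\
6&\frac15,\ \frac14,\ \frac13,\ \frac12,\ \frac23,\ 1,\ \frac32,\ 2,\ 3,\ 4,\ 5\\\hline
\end{array}$
\caption{Flux densities in $SU(n)$ vacua, in units of the torus flux quantum.}
\label{tab:flux}
\end{table}

The smallest density already occurs for $SU(N+1)$. For $N=3,4,6$, let $S_0$ be the flat rank-one block with $W_i=e^{2\pi ia_i/p_i}$ and $(a_i)=(1,1,1)$, $(3,3,1)$, $(4,1,0)$, respectively. Define
\begin{equation}
S_-=R_1^{-1}S_0\,,\qquad S_+=\delta_{1,0}-K^{-1}S_-\,.
\end{equation}
Both vectors satisfy Eq.~\eqref{root}, with $(n,M)=(1,-1)$ and $(N-1,1)$. Eq.~\eqref{form} gives $\pr{S_0}{S_-}=0$. From Eqs.~\eqref{serre}, \eqref{delta} and \eqref{equal} one then finds $\pr{S_+}{S_0}=\pr{S_0}{S_-}=0$ and $\pr{S_+}{S_-}=-1+1=0$. The sum $S_++S_0+S_-$ is therefore a vacuum, with
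\begin{equation}\label{example}
B=\diag\Big(\frac1{N-1},\ldots,\frac1{N-1},0,-1\Big)\,,\qquad\mathcal E=\frac N{N-1}\,.
\end{equation}
It breaks $SU(N+1)$ to $U(1)^2$. The sectors are listed in Table~\ref{tab:ex}. For $N=3$ we recover the flux of the rank-reducing $SU(4)$ vacuum discovered in \cite{KU}.

\begin{table}[t]
\centering
$\begin{array}{|c|c|ccc|}\hline
N&\text{group}&n_{1,a}&n_{2,a}&n_{3,a}\\\hline\hline
3&SU(4)&(2,1,1)&(1,3,0)&(1,3,0)\\
4&SU(5)&(1,1,2,1)&(0,1,1,3)&(1,4)\\
6&SU(7)&(1,1,1,2,1,1)&(2,4,1)&(5,2)\\\hline
\end{array}$
\caption{Multiplicities, for $a=0,\ldots,p_i-1$, of the sectors with vacuum \eqref{example}.}
\label{tab:ex}
\end{table}

\subsection{Other gauge groups}

Finally, let $G$ be compact, simple and simply connected. A sector is now specified by the conjugacy classes $\mathcal C_i$ of the $W_i$. Solutions are again given by Eq.~\eqref{holonomy}, and their energy is $|B|^2$ in the invariant norm. Consider the product map
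\begin{equation}
\Phi:\ \mathcal C_1\times\cdots\times\mathcal C_\nu\to G\,,\qquad\Phi=W_1\cdots W_\nu\,.
\end{equation}
Every element of $G$ is conjugate to $e^{iX}$ for a unique $X$ in the fundamental alcove, and all its shortest logarithms are conjugate to this $X$. We use the convexity theorem of \cite{MW}: the fibres of $\Phi$ are connected, and the points $X$ of the alcove with $e^{iX}$ in the image of $\Phi$ form a convex polytope. From now on $X$ denotes the unique point of this polytope closest to the origin, $H$ its centralizer, and $Z=\Phi^{-1}(e^{iX})$.

We first identify the vacua with $Z/H$, as was done for $N=2,3$ in \cite{KU}. By Eq.~\eqref{holonomy}, every solution has $|2\pi B/N|\geq|X|$, with equality only if $2\pi B/N$ is conjugate to $X$. It remains to see that every tuple in $Z$ commutes with $X$. The path $e^{isY}e^{isX}$, $0\leq s\leq1$, has length $|X+Y|$, while no point in the image of $\Phi$ is closer to the identity than $|X|$. Hence $X$ is orthogonal to $Y$ for every first-order variation $e^{iY}e^{iX}$ of $\Phi$. Conjugating $W_i$ with a generator $\xi$ gives
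\begin{equation}
Y=\Ad_{W_1\cdots W_{i-1}}(1-\Ad_{W_i})\,\xi\,.
\end{equation}
Taking $i=1,2,\ldots$ in turn, one obtains $\Ad_{W_i}X=X$, as required.

Assume now that the sector has no flat solution, so that $X\neq0$. Let $V\neq0$ be the sum of the eigenspaces of $[X,\,\cdot\,]$ with negative eigenvalue in the complexified Lie algebra. The group $H$ acts unitarily on $V$, and each point of $Z$ defines a $U(V)$ solution with negative flux densities. If this solution contained a generic block $S$ of density $m/r$, we would have
\begin{equation}
h^1(S)=-\pr{e_0}{\delta_{r,m}}=|m|>0\,,
\end{equation}
and Eq.~\eqref{NO} would lower the energy of the vacuum. Only rigid blocks can therefore occur. For the given densities there are finitely many sums of rigid blocks, and they correspond to disjoint compact $U(V)$ orbits of tuples. Since $Z$ is connected, all of its points lie in one such orbit when they act on $V$.

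To pass from $U(V)$ to $H$ we use a projection argument of Richardson \cite{Richardson}. The Lie algebra $\mathfrak h$ of $H$ acts faithfully on $V$. Indeed, the kernel is an ideal of $\mathfrak h$ that commutes with $V$ and with its complex conjugate, so it is an ideal of the simple algebra $\mathfrak g$, and it does not contain $X$. We may thus regard $\mathfrak h$ as a subalgebra of $\mathfrak u(V)$.

As $Z$ is a connected real algebraic set, any two of its points are joined by a path $W_i(s)$ that is smooth except at finitely many points. On $V$ the path stays in one $U(V)$ orbit, so along each smooth piece
\begin{equation}\label{path}
\dot W_iW_i^{-1}=(1-\Ad_{W_i})\,\eta\,,\qquad i=1,\ldots,\nu\,,
\end{equation}
with a smooth $\eta(s)\in\mathfrak u(V)$. The left-hand side lies in $\mathfrak h$, and the orthogonal projection onto $\mathfrak h$ commutes with $\Ad_{W_i}$. We can therefore take $\eta\in\mathfrak h$. Integrating Eq.~\eqref{path} shows that each smooth piece stays in one $H$ orbit. These orbits are closed, so $Z$ is a single orbit.

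This is the fourth result. \emph{For any compact, simple and simply connected gauge group and any $N$, a sector without flat connections has exactly one vacuum up to gauge transformations.} In particular, Wilson line moduli and non-zero flux never occur together in a vacuum of such a theory. Simplicity is essential, since in a product group one factor can carry the flux and another the moduli.

\section{Summary and Outlook}\label{sec:summary}

The Abelian relation between bulk flux and fixed-point Wilson lines is the rank-one case of a condition that can be stated for every $U(n)$ on every $T^2/\Z_N$. It consists of the determinant relation \eqref{det} and the inequality \eqref{quant}. When the inequality fails, the gauge field settles into a unique vacuum with several flux densities. This vacuum is built from duality images of single quanta of localized flux, with the multiplicities \eqref{vacuum}. For $SU(n)$ the densities are those of Table~\ref{tab:flux}, and each of them occurs. For all simple, simply connected groups a magnetized vacuum is unique, because a continuous Wilson line would be accompanied by a tachyon.

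Our analysis is classical and concerns the bulk Yang--Mills energy at fixed geometry. Charged scalars, localized terms and quantum corrections have not been included. For orthogonal, symplectic and exceptional groups we have proved uniqueness, but we have no analogue of Eq.~\eqref{vacuum}. Such a formula would be useful for grand unified models in six dimensions, where it would give the flux, the unbroken group and the chiral spectrum directly from the symmetry breaking at the fixed points.

\appendix
\section{Existence of vacua}\label{app}

We regard a background as a bundle on $T^2$, a lift $\theta$ of the rotation with $\theta^N=1$, and a $\theta$-invariant connection $A$. The bundle on $T^2$ is fixed by $(n,M)$ for $U(n)$, and it is trivial for simply connected $G$. We admit $A$ and $\theta$ in the Sobolev classes $W^{1,2}$ and $W^{2,2}$, so that $\theta$ is continuous and the $W_i$ are defined. Two standard theorems are needed \cite{Uhlenbeck}. On a compact surface, a sequence of connections with bounded energy has a subsequence that converges weakly in $W^{1,2}$ after gauge transformations. Furthermore, a weak solution of the Yang--Mills equation in $W^{1,2}$ is gauge equivalent to a smooth one.

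Take a minimizing sequence $(A_k,\theta_k)$ in a sector, with $A_k$ weakly convergent to $A$. The invariance of $A_k$ expresses $d\theta_k$ as a sum of products of the unitary matrix $\theta_k$ with $A_k$. Hence $\theta_k$ is bounded in $W^{1,4}$, and after one more differentiation in $W^{2,2}$. A subsequence converges, weakly in $W^{2,2}$ and uniformly, to a lift $\theta$ with $\theta^N=1$ that leaves $A$ invariant. The elements with $W_i^{p_i}=1$ form finitely many compact conjugacy classes, so the limit lies in the same sector.

The energy is weakly lower semicontinuous, and $(A,\theta)$ is therefore a minimum. The first variation of $\mathcal E$ at $A$ does not change if the variation is averaged over $\Z_N$, so it vanishes for all variations on the torus. Thus $A$ is a weak solution, which is smooth in a suitable gauge. The equation for $d\theta$ then shows that $\theta$ is smooth as well.

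\end{document}
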